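\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

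\begin{document}

\title{\bf Wellposedness and Smoothing of Monotone Master Equations with No Regularity in the Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider second order master equations for mean field games with common noise, on $\R^d$ and over an arbitrary horizon. We show that, under the Lasry--Lions monotonicity condition, the couplings need no regularity at all in the measure. They may be discontinuous or even nonmeasurable, provided that their oscillation in space is uniformly controlled. Once their jumps are filled in, the game has a unique equilibrium and the master equation has a unique weak solution, up to functions of time and measure alone.

Moreover, the equation creates regularity in the measure. Before the terminal time, the equilibrium feedback is continuous, and in an integral norm it is H\"older continuous for the Wasserstein distance. The exponent is $1/3$ if the running coupling is merely bounded, and $1/2$ if it is Lipschitz in space. Both exponents are optimal. The source of this smoothing is a coercivity inequality which every solution satisfies, even if the data are not strictly monotone. We also construct a mollifier that preserves monotonicity, and show that the solution is the limit of the solutions with mollified data.
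\end{abstract}

\noindent{\bf Keywords.} Mean field game, master equation, common noise, monotone operator, discontinuous data, regularizing effect

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 49N80, 35Q89, 91A16, 47H05, 60H30

\tableofcontents

\section{Introduction}

\subsection{Literature review}

Mean field games go back to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}. In the presence of a common noise of intensity $\beta\ge0$, their value is described by the master equation of Lions \cite{Lions}:
\begin{equation}\label{master}
\pa_tV+\tfrac{1+\beta^2}{2}\Delta_xV+H(x,\pa_xV)+F(x,\mu)+\mathcal MV=0,\qquad V(T,x,\mu)=G(x,\mu),
\end{equation}
where
\begin{align*}
\mathcal MV={}&\int\Big[\tfrac{1+\beta^2}{2}\,{\rm div}_y\pa_\mu V+\beta^2{\rm div}_x\pa_\mu V+\pa_\mu V\cdot\pa_pH\big(y,\pa_xV(t,y,\mu)\big)\Big](t,x,\mu,y)\,\mu(dy)\\
&+\tfrac{\beta^2}{2}\iint{\rm tr}\,\pa_{\mu\mu}V(t,x,\mu,y,y')\,\mu(dy)\mu(dy').
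\end{align*}
Our players maximize, so the Lasry--Lions monotonicity condition reads
\begin{equation}\label{mon}
\int\big[\Phi(x,\mu)-\Phi(x,\nu)\big](\mu-\nu)(dx)\le0,\qquad\Phi=F,G.
\end{equation}

Under \eqref{mon}, and for couplings with several derivatives in $\mu$, global classical solutions were obtained by Cardaliaguet--Delarue--Lasry--Lions \cite{CDLL}, Chassagneux--Crisan--Delarue \cite{CCD} and Carmona--Delarue \cite{CD}. Mou and Zhang \cite{MZ} asked how much of this regularity is needed. They proved global wellposedness, in three weak senses, when $F,G,\pa_xF,\pa_xG$ are Lipschitz in $(x,\mu)$. Their argument rests on propagating the Lipschitz bound in $\mu$. Bertucci \cite{Ber} and Cardaliaguet--Souganidis \cite{CS} developed monotone solutions, which need only be continuous. For further developments, including games of controls, see \cite{BLL2,BM,JM,LLMW}. For couplings continuous in $\mu$, existence and uniqueness of the equilibrium with common noise is due to Carmona--Delarue--Lacker \cite{CDL}; see also \cite{CSS}.

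In all the wellposedness results for \eqref{master} that we know, the couplings are at least continuous in $\mu$, and the regularity of $V$ in $\mu$ is inherited from them. This looks unavoidable, since the idiosyncratic noise acts on $\mu$ as a transport term, and \cite[Example 10.1]{MZ} shows that a kink of $G$ can persist in $V$. A regularizing effect is known for finite state spaces under strong monotonicity assumptions; see \cite{Lions} and Bertucci--Lasry--Lions \cite{BLL1}, where the planning problem is treated with maximal monotone operators.

\subsection{The main results and contributions}

We prove that the answer to the question of \cite{MZ} is that no regularity in $\mu$ is needed. Besides \eqref{mon}, our only hypothesis on $F$ is
\begin{equation}\label{osc}
|F(x,\mu)-F(y,\mu)|\le K(1+|x-y|).
\end{equation}
The same suffices for $G$ if $\pa_pH$ is bounded. Otherwise, for instance if $H$ is quadratic, we ask that $G$ be Lipschitz in $x$. The couplings only have to be defined on absolutely continuous measures. This covers the monotone data of \cite{MZ}. It also covers threshold charges $-\varphi(x){\bf 1}_{\{\int\varphi\,d\mu>c\}}$, the rank $\mu((-\infty,x])$, and bounded local congestion costs with jumps, such as $-{\bf 1}_{\{m(x)>1\}}$ where $m$ is the density of $\mu$.

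Two conventions are forced by this generality. First, the jumps of the data must be filled in, or there may be no equilibrium (Example \ref{eg1}). This does not change continuous data. Second, an arbitrary function of $\mu$ alone can be added to $F$ or $G$ without affecting \eqref{mon} or any strategy. So we study $V$ modulo functions of $(t,\mu)$; equivalently, we study $\pa_xV$. The kink in \cite[Example 10.1]{MZ} lies entirely in the part that is discarded. Our results are the following.

\begin{itemize}
\item The equilibrium exists and is unique, and \eqref{master} has a unique weak solution (Theorem \ref{thm-well}).

\item The equation regularizes in $\mu$ (Theorem \ref{thm-reg}). For $t<T$,
\begin{equation}\label{coer-intro}
-\int\big[V(t,x,\mu)-V(t,x,\nu)\big](\mu-\nu)(dx)\ \ge\ c\int\big|\pa_xV(t,x,\mu)-\pa_xV(t,x,\nu)\big|^r(\mu+\nu)(dx),
\end{equation}
with $r=4$ in general and $r=3$ if $F$ is Lipschitz in $x$. This gives H\"older continuity in $\mu$ with the optimal exponent $1/(r-1)$. If $\pa_xF$ is Lipschitz in $\mu$, then so is $\pa_xV$ in an integral norm, however rough $G$ is in $\mu$.

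\item Every admissible coupling is a limit of smooth monotone ones, and the solutions converge along every such approximation (Theorem \ref{thm-stab}). In \cite[Remark 3.4]{MZ} it was thought unlikely that a mollifier could preserve \eqref{mon}, and for that reason good solutions were defined there only locally in time.
\end{itemize}

The mechanism behind \eqref{coer-intro} is simple. The Lasry--Lions identity bounds the time integral of the squared difference of two equilibrium feedbacks by the left side of \eqref{coer-intro}. On the other hand, \eqref{osc} alone prevents this difference from disappearing quickly: if it has size $\eta$ initially, it keeps that size on average for a time of order $\eta^{r-2}$. Neither step compares the values of $F$ at nearby measures.

For existence we use neither a fixed point theorem nor a continuation in time. We write the equilibrium condition as a family of convex inequalities and apply the minimax theorem. This device comes from the theory of monotone operators \cite{Minty,Fitz,Simons}. Minty's method was brought to deterministic mean field game systems by Ferreira--Gomes \cite{FG}. Here it directly produces an equilibrium adapted to the common noise. We do not treat degenerate idiosyncratic noise, or couplings that violate \eqref{osc}, such as powers of the density.

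\subsection{Notation}

We write $\la\varphi,\mu\ra=\int\varphi\,d\mu$. The set of probability measures on $\R^d$ with finite second moment $\|\mu\|_2^2$ is $\cP_2$, and $\cW_r$ is the Wasserstein distance of order $r$. The convex set $\cD\subset\cP_2$ consists of the absolutely continuous measures, identified with their densities, and $\|m\|_*=\int(1+|x|)|m(x)|dx$. The heat semigroup $e^{s\Delta/2}$ is $P_s$, the standard Gaussian law is $\gamma$, and $\varphi^\circ=\varphi-\la\varphi,\gamma\ra$.

For $\sigma\in[0,1]$ and a Borel function $\varphi$ put
\[
[\varphi]_\sigma=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{|x-y|^\sigma+|x-y|}.
\]
Bounded functions have $[\varphi]_0<\infty$, and $[\varphi]_1<\infty$ means that $\varphi$ is Lipschitz. We have $[\varphi]_0\le2[\varphi]_\sigma$ and $|\varphi^\circ(x)|\le C[\varphi]_0(1+|x|)$. If the quotient above is at most $K$ for a.e.\ $(x,y)$, then the version $\limsup_nP_{1/n}\varphi$ satisfies this bound everywhere. Weak$^*$ convergence refers to the pairing with functions of finite $\|\cdot\|_*$ norm. With functions identified a.e., the set $\{\varphi^\circ:[\varphi]_\sigma\le K\}$ is convex, weak$^*$ compact and metrizable.

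\section{Preliminaries and the main results}

\subsection{Technical conditions}

The following assumptions are in force throughout.

\begin{assum}\label{A-H}
$H\in C^1(\R^{2d})$ and $|\pa_xH(x,p)|\le K(1+|p|)$. For every $R$ there is $C_R$ such that, on $\{|p|\le R\}$, $\pa_pH$ is bounded by $C_R$ and is $C_R$-Lipschitz in $(x,p)$, and
\[
D(x;p',p):=H(x,p')-H(x,p)-\pa_pH(x,p)\cdot(p'-p)\ge C_R^{-1}|p'-p|^2,\qquad|p|,|p'|\le R.
\]
\end{assum}

We set $\sigma_T=0$ if $\pa_pH$ is bounded, and $\sigma_T=1$ otherwise. The Lagrangian is $L(x,a)=\sup_p[a\cdot p-H(x,p)]\in(-\infty,\infty]$.

\begin{assum}\label{A-F}
To each $m\in\cD$ are assigned Borel functions $F(m)=F(\cdot,m)$ and $G(m)=G(\cdot,m)$. They satisfy \eqref{mon} on $\cD$, and for some $\sigma\in[0,1]$,
\[
[F(m)]_\sigma\le K,\qquad[G(m)]_{\sigma_T}\le K,\qquad m\in\cD.
\]
\end{assum}

The case $\sigma=0$ is \eqref{osc}. For $\Phi=F,G$, the filled-in coupling is the Minty extension
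\[
\bar\Phi(m)=\big\{\varphi:\ [\varphi]_0<\infty,\ \ \la\varphi-\Phi(m'),m-m'\ra\le0\text{ for all }m'\in\cD\big\}.
\]
This set contains $\Phi(m)$ and is invariant under adding constants. We call $\Phi$ \emph{continuous along segments} if $s\mapsto\la\Phi((1-s)m+sm'),m'-m\ra$ is continuous at $0$ for all $m,m'\in\cD$.

\begin{lem}\label{lem-minty}
(i) If $\varphi\in\bar\Phi(m)$ and $\varphi'\in\bar\Phi(m')$, then $\la\varphi-\varphi',m-m'\ra\le0$.

(ii) If $\Phi$ is continuous along segments and $m>0$ a.e., then every element of $\bar\Phi(m)$ equals $\Phi(m)$ a.e., up to a constant.
\end{lem}

\begin{proof}
(i) Testing with $\bar m=(m+m')/2$ gives $\la\varphi-\Phi(\bar m),m-m'\ra\le0$ and $\la\Phi(\bar m)-\varphi',m-m'\ra\le0$. Add the two.

(ii) Let $\varphi\in\bar\Phi(m)$ and $\psi=\varphi-\Phi(m)$. Test with $(1-s)m+sm'$, divide by $s$, and let $s\downarrow0$. We get $\la\psi,m\ra\le\la\psi,m'\ra$ for all $m'\in\cD$. Hence $\psi\ge\la\psi,m\ra$ a.e., and equality holds $m$-a.e.
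\end{proof}

\subsection{The game and the master equation}

Fix $t_0<T$. Let $\Omega^0$ be the space of continuous $\R^d$-valued paths on $[t_0,T]$ starting at $0$, with Wiener measure $\Pp^0$ and canonical process $B^0$. Let $\omega\otimes_t\omega'$ be the path that follows $\omega$ up to time $t$ and then the increments of $\omega'$. We use the version $\E_t\varphi(\omega)=\E\varphi(\omega\otimes_tB^0)$ of conditional expectation, which is defined for every $\omega$.

An \emph{environment} is a progressively measurable field $f_t(x,\omega)$, $t\in[t_0,T]$, such that $\la f_t,\gamma\ra=0$ and such that $[f_t]_0$ and $[f_T]_{\sigma_T}$ are uniformly bounded. It specifies a running reward for $t<T$ and a terminal reward $f_T$. Let $\cK$ be the set of environments with $[f_t]_\sigma\le K$ for $t<T$ and $[f_T]_{\sigma_T}\le K$. To treat the two rewards together, put
\[
\lambda(dt)=dt+\delta_T(dt),\qquad\lla f,\rho\rra=\E\int_{[t_0,T]}\la f_t,\rho_t\ra\lambda(dt),\qquad\Phi_t=F\ \ (t<T),\quad\Phi_T=G.
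\]

Let $\xi\sim\mu\in\cP_2$, a Brownian motion $B$ with $B_{t_0}=0$, and $B^0$ be independent, and set $X_t=\xi+B_t+\beta B^0_t$. A control is a bounded process $a$, progressively measurable for the filtration of $(\xi,B,B^0)$. Let $Z^a$ be the stochastic exponential of $\int a\cdot dB$ and $d\Pp^a=Z^a_Td\Pp$. Under $\Pp^a$ the law of $B^0$ is unchanged and $X$ has drift $a$. The conditional law $\rho^a_t$ of $X_t$ given $B^0$ under $\Pp^a$ is adapted. For $t>t_0$ it belongs to $\cD$ and is positive a.e. The player maximizes
\[
J(a;f)=\lla f,\rho^a\rra-\E^a\int_{t_0}^TL(X_t,a_t)dt.
\]
The associated backward SPDE is
\[
du_t=-\big[\tfrac{1+\beta^2}2\Delta u_t+\beta\,{\rm div}\,v_t+H(x,\pa_xu_t)+f_t\big]dt+v_t\cdot dB^0_t,\qquad u_T=f_T.
\]
We use its mild form, which does not involve $v$:
\begin{equation}\label{mild}
u_t=\cS_{t,T}f_T+\int_t^T\cS_{t,s}\big[f_s+H(\cdot,\pa_xu_s)\big]ds,\qquad\cS_{t,s}\varphi(x):=\E_t\big[(P_{s-t}\varphi)(x+\beta B^0_s-\beta B^0_t)\big].
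\end{equation}
By Proposition \ref{prop-control} below, \eqref{mild} has a unique solution, and the only optimal control is the bounded feedback $\pa_pH(X_t,p_t(X_t))$, where $p=\pa_xu$. The corresponding $\rho$ is called the \emph{optimal flow} of $f$ from $\mu$. For each $\omega$, $\rho_t(\omega)$ is the law of the weak solution of $dX=\pa_pH(X,p_t(X,\omega))dt+dW+\beta\,d\omega$ with initial law $\mu$.

\begin{defn}\label{def-eq}
An \emph{equilibrium} from $(t_0,\mu)$ is a pair $(f,\rho)$, where $f$ is an environment, $\rho$ is its optimal flow from $\mu$, and
\begin{equation}\label{incl}
f_t\in\bar\Phi_t(\rho_t),\qquad\lambda\otimes\Pp^0\text{-a.e.}
\end{equation}
\end{defn}

If $F,G$ are continuous along segments, Lemma \ref{lem-minty}(ii) shows that \eqref{incl} means $f_t=\Phi_t(\rho_t)^\circ$. We then have an ordinary mean field equilibrium, adapted to the common noise.

The next definition adapts \cite[Definition 6.1]{MZ}; see Remark \ref{rem-MZ}.

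\begin{defn}\label{def-weak}
A function $V$ on $[0,T)\times\R^d\times\cP_2$, with $V(t,0,\mu)=0$ and $\pa_xV$ continuous, is a \emph{weak solution} of \eqref{master} if for every $(t_0,\mu)$ there are an adapted flow $\rho$ and an environment $f$ such that:
\begin{enumerate}
\item[(a)] $\rho_t$ is the conditional law given $B^0$ of a solution of
\begin{equation}\label{closed}
dX_t=\pa_pH\big(X_t,\pa_xV(t,X_t,\rho_t)\big)dt+dW_t+\beta\,dB^0_t,\qquad X_{t_0}\sim\mu,
\end{equation}
where $X_{t_0},W,B^0$ are independent;
\item[(b)] \eqref{incl} holds, and the solution of \eqref{mild} satisfies $\pa_xu_t=\pa_xV(t,\cdot,\rho_t)$ a.s., for each $t\in[t_0,T)$.
\end{enumerate}
\end{defn}

\subsection{The main results}

Constants $C$ depend only on $d,T,K,\sigma$ and the constants of $H$. Further dependence is shown by subscripts. In particular, no constant depends on any modulus of continuity of $F$ or $G$ in $\mu$.

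\begin{thm}\label{thm-well}
(i) For every $(t_0,\mu)\in[0,T)\times\cP_2$ there is an equilibrium with $f\in\cK$. All equilibria from $(t_0,\mu)$ have the same flow $\rho$ and the same function $\pa_xu_{t_0}$.

(ii) The function $V(t_0,x,\mu):=u_{t_0}(x)-u_{t_0}(0)$ is the unique weak solution of \eqref{master}.
\end{thm}

\begin{thm}\label{thm-reg}
Let $\delta>0$, $t\le T-\delta$, $\mu,\nu\in\cP_2$ and $w=V(t,\cdot,\mu)-V(t,\cdot,\nu)$. Put $r=2+\frac2{1+\sigma}$ and $r'=\frac r{r-1}\in[\frac43,\frac32]$. Then:
\begin{enumerate}
\item[(i)] $\displaystyle\int|\pa_xw|^r\,d(\mu+\nu)\le-C_\delta\la w,\mu-\nu\ra$.
\item[(ii)] $\|\pa_xw\|_{L^r(\mu+\nu)}\le C_\delta\,\cW_{r'}(\mu,\nu)^{\frac{1+\sigma}{3+\sigma}}$. For every $\sigma\in[0,1]$ and $\beta\ge0$, this fails in general with any larger exponent.
\item[(iii)] If $|x|\le R$ and $\|\mu\|_2\le R$, then $|\pa_xw(x)|\le C_{\delta,R}\big[\log\big(2+1/\cW_1(\mu,\nu)\big)\big]^{-\frac{1+\sigma}2}$.
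\item[(iv)] If $\sigma=1$ and $[F(m)-F(m')]_1\le K\cW_1(m,m')$ on $\cD$, then $\|\pa_xw\|_{L^2(\mu+\nu)}\le C_\delta\cW_2(\mu,\nu)$. No continuity of $G$ in $\mu$ is required.
\end{enumerate}
\end{thm}

We write $\Phi^n\to\Phi$ if, for every $m\in\cD$, all weak$^*$ cluster points of $\Phi^n(m)^\circ$ belong to $\bar\Phi(m)$. This is implied by weak$^*$ convergence of $\Phi^n(m)^\circ$ to $\Phi(m)^\circ$ for each $m$. A coupling is \emph{smooth cylindrical} if it has the form $\sum_i\phi_i(x)\Gamma_i\big((\la\phi_j,\mu\ra)_j\big)$, with finitely many functions $\phi_i,\Gamma_i$ of class $C^\infty_b$.

\begin{thm}\label{thm-stab}
(i) There are smooth cylindrical $F^n\to F$ and $G^n\to G$ that satisfy \eqref{mon} for all probability measures, and Assumption \ref{A-F} with $CK$ in place of $K$.

(ii) Let $F^n\to F$ and $G^n\to G$ be any couplings that satisfy Assumption \ref{A-F} uniformly in $n$. Then the corresponding weak solutions satisfy $\pa_xV^n\to\pa_xV$ uniformly on $\{t\le T-\delta,\ |x|\le R,\ \|\mu\|_2\le R\}$, for all $\delta,R>0$.
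\end{thm}

Classical solutions with bounded derivatives, and the solutions built in \cite{MZ}, generate equilibria. By Theorem \ref{thm-well}, they agree with our $V$ up to a function of $(t,\mu)$. Thus Theorem \ref{thm-stab} is a global in time version of the good solution property of \cite[Section 5]{MZ}.

\section{The control problem in a random environment}

For $0<s\le T$, differentiating the heat kernel gives
\begin{equation}\label{heat}
|\pa P_s\varphi|\le C[\varphi]_\sigma s^{\frac{\sigma-1}2},\qquad|\pa^2P_s\varphi|\le C[\varphi]_\sigma s^{\frac{\sigma-2}2},\qquad|\pa P_s\varphi|\le Cs^{-\frac12}\big(P_s|\varphi|^{\frac32}\big)^{\frac23}.
\end{equation}
Since $\cS_{t,s}\cS_{s,\tau}=\cS_{t,\tau}$, the gradient $p$ of a solution of \eqref{mild} satisfies
\begin{equation}\label{mildp}
p_t=\cS_{t,\tau}p_\tau+\int_t^\tau\pa_x\cS_{t,s}\big[f_s+H(\cdot,p_s)\big]ds,\qquad t<\tau<T.
\end{equation}

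The following lemma replaces the It\^o--Wentzell formula.

\begin{lem}\label{lem-ito}
Let $f$ be an environment and $h$ a progressive field with $|h_s(0)|+[h_s]_0\le C(T-s)^{-1/2}$. Put $u_t=\cS_{t,T}f_T+\int_t^T\cS_{t,s}h_sds$. Let $X_t=X_{t_0}+\int_{t_0}^ta_sds+W_t+\beta B^0_t$, where $a$ is bounded and $X_{t_0}$ is square integrable. Suppose that, conditionally on $B^0$, $W$ is a Brownian motion in a filtration to which $(X,a)$ is adapted. Suppose also that the conditional law of $(X_t,a_t)$ depends only on the path of $B^0$ up to time $t$. Then
\[
\E u_{t_0}(X_{t_0})=\E\Big[f_T(X_T)+\int_{t_0}^T(h_s-a_s\cdot\pa_xu_s)(X_s)ds\Big].
\]
\end{lem}

\begin{proof}
For a path $\omega$, write $\tilde\varphi_s(y)=\varphi_s(y+\beta\omega_s,\omega)$ and set $U_t=P_{T-t}\tilde f_T+\int_t^TP_{s-t}\tilde h_sds$. Then $u_t(x)=\E_tU_t(x-\beta\omega_t)$, and likewise for the gradients. By \eqref{heat}, $|\pa U_t|\le C(T-t)^{-1/2}$.

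For $\e>0$, the function $P_\e U$ is smooth in space, has bounded gradient, and solves $(\pa_t+\frac12\Delta)P_\e U=-P_\e\tilde h$. Given $B^0=\omega$, apply It\^o's formula along $Y=X-\beta\omega$, take expectations, and let $\e\to0$. By Girsanov's theorem $Y_s$ has a density for $s>t_0$, so dominated convergence yields
\[
\E\big[U_{t_0}(Y_{t_0})\,\big|\,B^0\big]=\E\Big[\tilde f_T(Y_T)+\int_{t_0}^T(\tilde h_s-a_s\cdot\pa U_s)(Y_s)ds\,\Big|\,B^0\Big].
\]
Now average over $B^0$. By the last hypothesis, $U_{t_0}$ and $\pa U_s$ may be replaced by $\E_{t_0}U_{t_0}$ and $\E_s\pa U_s$.
\end{proof}

\begin{prop}\label{prop-control}
Let $f\in\cK$.
\begin{enumerate}
\item[(i)] Equation \eqref{mild} has a unique solution for which $(T-t)^{(1-\sigma_T)/2}|p_t|$ is bounded. The bound depends only on the constants in the assumptions. In particular $|\pa_pH(x,p_t(x))|\le M$ for a constant $M$ independent of $f\in\cK$.
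\item[(ii)] For $t\le T-\delta$, $p_t$ is bounded and $\frac12$-H\"older in $x$, with constant $C_\delta$. If $\sigma>0$, it is $C_\delta$-Lipschitz.
\item[(iii)] $\cJ(f):=\max_aJ(a;f)=\la u_{t_0},\mu\ra$. A control is optimal if and only if $a_t=\pa_pH(X_t,p_t(X_t))$ a.e.
\end{enumerate}
\end{prop}

Every environment belongs to $\cK$ for $\sigma=0$ and some $K$, so the proposition applies to all of them.

\begin{proof}
(i) Suppose first that $\pa_pH$ is bounded. Then $H(x,p)=H(x,0)+O(|p|)$, and $H(\cdot,0)$ is Lipschitz. By \eqref{heat}, the gradient of the right side of \eqref{mild} is a contraction in $p$ for the norm $\sup e^{-\kappa(T-t)}(T-t)^{1/2}|p_t(x,\omega)|$, when $\kappa$ is large. This proves (i) in that case.

In the other case $f_T$ is Lipschitz. Replace $H(x,p)$ by $H(x,\pi_Rp)$, where $\pi_R$ is the projection onto the ball of radius $R$. The same contraction, without the factor $(T-t)^{1/2}$, gives a unique bounded solution $p$. Let $N(t)$ be the supremum of $|p_s(x,\omega)|$ over $s\in[t,T)$, $x$ and $\omega$. We claim that there is $R_0\ge2K$, independent of $R$, such that
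\begin{equation}\label{boot}
N(t)\le R\quad\Longrightarrow\quad N(t)\le R_0.
\end{equation}

We use coupling by reflection, a classical route to such bounds (compare \cite{PP}). Assume $N(t)\le R$, and fix $\omega$ up to time $t$ and points $x\ne y$. Let $X$ start at $(t,x)$ with drift $a_s=\pa_pH(X_s,p_s(X_s))$ and idiosyncratic noise $W$. Let $X'$ start at $(t,y)$ with the same drift process and the same common noise. Its idiosyncratic noise is $W$ reflected across $(x-y)^\perp$ until $X$ and $X'$ meet, and has the increments of $W$ afterwards. Then $\ell_s=|X_s-X'_s|$ is a Brownian motion of variance $4$ absorbed at $0$. Hence
\[
\E\ell_s=|x-y|,\qquad\Pp(\ell_s>0)\le|x-y|(s-t)^{-1/2}.
\]
With $z=p_s(X_s)$ and $z'=p_s(X'_s)$, convexity of $H$ and the bound on $\pa_xH$ give
\[
H(X'_s,z')-a_s\cdot z'\ge H(X_s,z)-a_s\cdot z-K(1+N(s))\ell_s.
\]
Apply Lemma \ref{lem-ito} to $X$ and to $X'$, and subtract:
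\[
u_t(x)-u_t(y)\le|x-y|\Big(2K+\int_t^T\big[2K(s-t)^{-1/2}+2K+K(1+N(s))\big]ds\Big).
\]
The same holds at all later starting times, so Gronwall's lemma proves \eqref{boot}.

By \eqref{mildp} and \eqref{heat}, $N(s)\le N(t)\le N(s)+C_R\sqrt{s-t}$ for $t<s$, and $N(t)\le2K+C_R\sqrt{T-t}$. So $N$ is continuous. Taking $R=R_0+1$ in \eqref{boot}, we find $N\le R_0$ throughout, and the truncation is never active. Uniqueness follows by taking $R$ large.

(ii) Use \eqref{mildp} with $\tau=T-\delta/2$. For $s\le\tau$ the source $h_s=f_s+H(\cdot,p_s)$ has $[h_s]_0\le C_\delta$. Interpolating in \eqref{heat}, the $\frac12$-H\"older seminorm of $\pa P_{s-t}h_s$ is at most $C_\delta(s-t)^{-3/4}$, which is integrable. This proves the first claim. Applying it with $\delta/2$ gives $[H(\cdot,p_s)]_{1/2}\le C_\delta$ for $s\le\tau$. If $\sigma>0$, the second bound in \eqref{heat} is then integrable as well.

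(iii) Lemma \ref{lem-ito} under $\Pp^a$ gives
\begin{equation}\label{verif}
\la u_{t_0},\mu\ra=\lla f,\rho^a\rra+\E^a\int_{t_0}^T\big[H(X_t,p_t(X_t))-a_t\cdot p_t(X_t)\big]dt.
\end{equation}
Finally, $H(x,p)-a\cdot p\ge-L(x,a)$, with equality exactly when $a=\pa_pH(x,p)$.
\end{proof}

\section{The crucial estimates}

Let $f,f'\in\cK$, with solutions $u,u'$ and gradients $p,p'$, and put $q=p-p'$. Let $\rho$ be the optimal flow of $f$ from $\mu$, and $\rho'$ that of $f'$ from $\nu$. Define
\[
\cB=\E\int_{t_0}^T\Big[\big\la D(\cdot;p'_t,p_t),\rho_t\big\ra+\big\la D(\cdot;p_t,p'_t),\rho'_t\big\ra\Big]dt\ \ge0.
\]
Write \eqref{verif} for both $u$ and $u'$ along the optimal control of $f$, and subtract. Do the same along the optimal control of $f'$, and add the results. This gives the identity of Lasry and Lions:
\begin{equation}\label{LLid}
\cB=\lla f-f',\rho-\rho'\rra-\la u_{t_0}-u'_{t_0},\mu-\nu\ra.
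\end{equation}

Fix $\delta\le T-t_0$. Let $\rho^y$ be the optimal flow of $f$ from $\delta_y$, and set
\[
\cE(y)=\E\int_{t_0}^{t_0+\delta/2}\la|q_s|^2,\rho^y_s\ra ds.
\]
We have $\rho=\int\rho^y\mu(dy)$, and $p,p'$ are bounded by $C_\delta$ on this time interval. Hence Assumption \ref{A-H} gives
\begin{equation}\label{EB}
\int\cE\,d\mu\le C_\delta\cB.
\end{equation}
The next lemma converts this bound in space and time into a bound at the initial time.

\begin{lem}\label{lem-key}
Suppose $\E[f_s-f'_s]_\sigma^2\le\vartheta^2$ for a.e.\ $s\in[t_0,t_0+\delta/2]$; one may always take $\vartheta=2K$. There is $h_\delta>0$ such that, for all $x,y\in\R^d$ and $0<h\le h_\delta$,
\begin{equation}\label{key}
|q_{t_0}(x)|^2\le\frac{C_\delta}h\,e^{C|x-y|^2/h}\,\cE(y)+C_\delta\vartheta^2h^{1+\sigma}.
\end{equation}
In particular, $|q_{t_0}(x)|^r\le C_\delta\cE(x)$ with $r=2+\frac2{1+\sigma}$.
\end{lem}

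\begin{proof}
Take $t_0=0$. Let $X^x_s=x+B_s+\beta B^0_s$, and let $n(s)$ be the $L^{3/2}(\Pp)$ norm of $q_s(X^x_s)$. This function is bounded on $[0,\delta/2]$.

Let $t<\tau\le\delta/2$. Subtract the equations \eqref{mildp} for $p$ and $p'$, and evaluate at $X^x_t$. The term $\cS_{t,\tau}q_\tau(X^x_t)$ is the conditional expectation of $q_\tau(X^x_\tau)$ given the past. For the difference of the Hamiltonians we use $|H(\cdot,p_s)-H(\cdot,p'_s)|\le M|q_s|$ and the third bound in \eqref{heat}. For $f_s-f'_s$ we use the first bound. The inequalities of Jensen and Minkowski then give
\[
n(t)\le n(\tau)+C\int_t^\tau(s-t)^{-1/2}n(s)ds+C\vartheta\tau^{\frac{1+\sigma}2}.
\]
Take the supremum over $t\le\tau$. If $\tau\le h_\delta\le\delta/2$ with $h_\delta$ small, the integral is absorbed, and
\begin{equation}\label{persist}
|q_0(x)|=n(0)\le2n(\tau)+C\vartheta\tau^{\frac{1+\sigma}2}.
\end{equation}

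We now change the starting point and the drift. Let $\Gamma=\exp\big(\frac{(x-y)\cdot B_\tau}\tau-\frac{|x-y|^2}{2\tau}\big)$, and let $Z$ be the density process of the optimal control of $f$ from $y$. Its drift is bounded by $M$, so $\E Z_\tau^{-6}\le C$. By H\"older's inequality,
\begin{align*}
n(\tau)^{3/2}=\E\big[\Gamma|q_\tau(X^y_\tau)|^{3/2}\big]&\le\big(\E[Z_\tau|q_\tau(X^y_\tau)|^2]\big)^{3/4}\big(\E[\Gamma^4Z_\tau^{-3}]\big)^{1/4}\\
&\le Ce^{C|x-y|^2/\tau}\big(\E\la|q_\tau|^2,\rho^y_\tau\ra\big)^{3/4}.
\end{align*}
Insert this in \eqref{persist}, square, and average over $\tau\in[h/2,h]$. This proves \eqref{key}.

For the last claim take $y=x$, $\vartheta=2K$ and $h=c_\delta|q_0(x)|^{2/(1+\sigma)}$, assuming $q_0(x)\neq0$. Since $|q_0|\le C_\delta$, a small $c_\delta$ ensures that $h\le h_\delta$ and that the last term of \eqref{key} is at most $\frac12|q_0(x)|^2$.
\end{proof}

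\section{Existence and uniqueness of the equilibrium}

This section proves Theorem \ref{thm-well}(i). Fix $(t_0,\mu)$.

\medskip\noindent{\it Step 1. Two compact convex sets.}
View $\cK$ as a subset of $L^2(\lambda\otimes\Pp^0\otimes\gamma)$. It is convex, closed and bounded, hence weakly compact. Its elements satisfy $|f|\le C(1+|x|)$. Therefore $f\mapsto\lla f,\nu\rra$ is weakly continuous on $\cK$ for every flow of densities with $\E\int\|\nu_t\|_*\lambda(dt)<\infty$. It follows that $\cJ=\max_aJ(a;\cdot)$ is convex and weakly lower semicontinuous.

The densities $Z=Z^a_T$ with $|a|\le M$ are exactly the variables $1+\int_{t_0}^T\zeta\cdot dB$ with $|\zeta_t|\le MZ_t$, where $Z_t=1+\int_{t_0}^t\zeta\cdot dB$. They form a closed, bounded, convex subset of $L^2(\Pp)$. Write $\rho^Z$ for $\rho^a$. For fixed $f$, the map
\[
Z\mapsto\lla f,\rho^Z\rra=\E\Big[Z\int f_t(X_t)\lambda(dt)\Big]
\]
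is linear and continuous. The cost of the control is
\[
\mathcal C(Z)=\E^a\int_{t_0}^TL(X_t,a_t)dt=\E\int_{t_0}^T\sup_{p\in\R^d}\big[\zeta_t\cdot p-Z_tH(X_t,p)\big]dt.
\]
This is convex. It is lower semicontinuous by Fatou's lemma, because the integrand is at least $-Z_tH(X_t,0)$. By Proposition \ref{prop-control}(i), the optimal controls of all $f\in\cK$ have cost at most some $C_0<\infty$. Let $\cZ$ be the weakly compact convex set of the above densities with $\mathcal C(Z)\le C_0$.

\medskip\noindent{\it Step 2. A family of convex inequalities.}
The set $\{(m,F(m)^\circ,G(m)^\circ):m\in\cD\}$ is a separable metric space for the product of the $\|\cdot\|_*$ topology and the weak$^*$ topologies. Choose a countable set $\cD_0\subset\cD$ that gives a dense subset of it. A \emph{test flow} is a progressive process $\nu$ taking finitely many values, all in $\cD_0$. For a test flow, $\varphi^\nu_t:=\Phi_t(\nu_t)^\circ$ defines an element of $\cK$; no measurability of $F,G$ is needed for this. Put
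\[
\Psi_\nu(f,Z)=\cJ(f)+\mathcal C(Z)-\lla f,\nu\rra-\lla\varphi^\nu,\rho^Z-\nu\rra,\qquad(f,Z)\in\cK\times\cZ.
\]
Each $\Psi_\nu$ is finite, convex and weakly lower semicontinuous. We claim that there is one pair $(f,Z)$ with $\Psi_\nu(f,Z)\le0$ for all test flows.

By compactness it suffices to treat finitely many test flows $\nu^1,\dots,\nu^n$. By the minimax theorem \cite{Fan}, applied on $(\cK\times\cZ)\times\{\text{probability vectors}\}$, it suffices to show that every convex combination $\sum_ic_i\Psi_{\nu^i}$ takes a nonpositive value. Choose $f=\sum_ic_i\varphi^{\nu^i}$, and let $Z$ be optimal for $f$. Then $\cJ(f)+\mathcal C(Z)=\lla f,\rho^Z\rra$, so the terms containing $\rho^Z$ cancel:
\[
\sum_ic_i\Psi_{\nu^i}(f,Z)=\sum_ic_i\lla\varphi^{\nu^i}-f,\nu^i\rra=\frac12\sum_{i,j}c_ic_j\lla\varphi^{\nu^i}-\varphi^{\nu^j},\nu^i-\nu^j\rra\le0,
\]
by \eqref{mon}. This proves the claim.

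\medskip\noindent{\it Step 3. The pair is an equilibrium.}
Put $\rho=\rho^Z$ and $g=\cJ(f)+\mathcal C(Z)-\lla f,\rho\rra\ge0$. The inequalities of Step 2 read
\begin{equation}\label{gap}
g+\lla f-\varphi^\nu,\rho-\nu\rra\le0.
\end{equation}
Since $\cD_0$ is dense in $\cD$, there are test flows $\nu^k$ with $\E\int\|\rho_t-\nu^k_t\|_*\lambda(dt)\to0$. The fields $\varphi^{\nu^k}$ are bounded by $C(1+|x|)$, so \eqref{gap} gives $g=0$. Thus $Z$ is optimal for $f$, and $\rho$ is the optimal flow of $f$.

Next fix $m\in\cD_0$ and a progressive set $A$. Use \eqref{gap} with the test flow equal to $m$ on $A$ and to $\nu^k$ off $A$, and let $k\to\infty$:
\[
\E\int{\bf 1}_A\la f_t-\Phi_t(m),\rho_t-m\ra\lambda(dt)\le0.
\]
Hence, outside one null set, $\la f_t-\Phi_t(m),\rho_t-m\ra\le0$ for all $m\in\cD_0$. The pairing is jointly continuous under strong convergence of $m$ and bounded weak$^*$ convergence of $\Phi_t(m)^\circ$. By the choice of $\cD_0$, the inequality extends to all $m\in\cD$. This is \eqref{incl}.

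\medskip\noindent{\it Step 4. Uniqueness.}
Let $(f,\rho)$ and $(f',\rho')$ be two equilibria from $(t_0,\mu)$. After enlarging $K$ and taking $\sigma=0$, both environments lie in $\cK$. By Lemma \ref{lem-minty}(i) and \eqref{LLid}, $\cB=0$. Since $\rho_t>0$ a.e., we get $p=p'$ a.e.\ in $(t,x,\omega)$. Hence $\rho=\rho'$ and $\cE\equiv0$, and Lemma \ref{lem-key} gives $p_{t_0}=p'_{t_0}$. \qed

\section{The weak solution and its regularity}

From now on $V$ is the function defined in Theorem \ref{thm-well}(ii).

\begin{proof}[Proof of Theorem \ref{thm-reg}]
Let $(f,\rho)$ and $(f',\rho')$ be equilibria from $(t,\mu)$ and $(t,\nu)$, with $f,f'\in\cK$. Then $\pa_xw=q_t$. By \eqref{LLid} and Lemma \ref{lem-minty}(i),
\begin{equation}\label{Bw}
\cB\le-\la w,\mu-\nu\ra\le C_\delta\cW_1(\mu,\nu).
\end{equation}

(i) Integrate the last inequality of Lemma \ref{lem-key} against $\mu$, and use \eqref{EB} and \eqref{Bw}. Then exchange the roles of $\mu$ and $\nu$.

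(ii) By Proposition \ref{prop-control}(ii), $\pa_xw$ is bounded and $\frac12$-H\"older. Since $1<r'\le\frac32$,
\[
|w(y)-w(x)-\pa_xw(x)\cdot(y-x)|\le C_\delta|y-x|^{r'}.
\]
Integrate against an optimal coupling for $W=\cW_{r'}(\mu,\nu)$. With $A=\|\pa_xw\|_{L^r(\mu+\nu)}$, part (i) gives $A^r\le C_\delta(AW+W^{r'})$. By Young's inequality, $A\le C_\delta W^{1/(r-1)}$, and $\frac1{r-1}=\frac{1+\sigma}{3+\sigma}$. Optimality is proved in Example \ref{eg2}.

(iii) We have $\mu(|y|\le2R)\ge\frac34$. Integrating \eqref{key} over this ball gives
\begin{equation}\label{pointwise}
|q_t(x)|^2\le C_\delta h^{-1}e^{CR^2/h}\cB+C_\delta h^{1+\sigma},\qquad0<h\le h_\delta.
\end{equation}
If $\cW_1(\mu,\nu)$ is small, take $h=2CR^2/\log(1/\cW_1(\mu,\nu))$ and use \eqref{Bw}. Otherwise use $|q_t|\le C_\delta$.

(iv) Here $F$ is continuous along segments, so $f_s=F(\rho_s)^\circ$ and $f'_s=F(\rho'_s)^\circ$ for a.e.\ $(s,\omega)$. On $[t,t+\delta/2]$ both optimal drifts are $C_\delta$-Lipschitz in $x$, and they differ by at most $C_\delta|q_s|$. Driving the two diffusions by the same noises gives
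\[
\cW_1(\rho_s,\rho'_s)\le C_\delta\Big(\cW_1(\mu,\nu)+\int_t^s\la|q_\tau|,\rho_\tau\ra d\tau\Big).
\]
By \eqref{EB}, Lemma \ref{lem-key} therefore applies with $\vartheta^2=C_\delta(W^2+\cB)$, where now $W=\cW_2(\mu,\nu)$. Take $y=x$ and $h=h_\delta$ in \eqref{key}, and integrate against $\mu$. For $A=\|\pa_xw\|_{L^2(\mu)}$ we get $A^2\le C_\delta(W^2+\cB)$. Since $\pa_xw$ is Lipschitz, \eqref{Bw} gives $\cB\le AW+C_\delta W^2$. Hence $A\le C_\delta W$, and the same holds with $\nu$ in place of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-well}(ii)]
Let $(f,\rho)$ be an equilibrium from $(t_0,\mu)$ with $f\in\cK$, and fix $s\in(t_0,T)$. For each $\omega$, consider the environment $f(\omega\otimes_s\cdot)$ on $[s,T]$. The solution of \eqref{mild} for it is $u(\omega\otimes_s\cdot)$. By the Markov property, its optimal flow from $\rho_s(\omega)$ is $\rho(\omega\otimes_s\cdot)$. By Fubini's theorem, this pair satisfies \eqref{incl} for a.e.\ $\omega$. So it is an equilibrium from $(s,\rho_s(\omega))$, and uniqueness gives
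\begin{equation}\label{flow}
p_s=\pa_xV(s,\cdot,\rho_s)\quad\text{a.s.}
\end{equation}
Thus (a) and (b) of Definition \ref{def-weak} hold.

We next check continuity. For $s\le T-\delta$, \eqref{mildp} and \eqref{flow} give
\[
\big|\pa_xV(t_0,x,\mu)-\E\,\pa_xV(s,x+B_s+\beta B^0_s,\rho_s)\big|\le C_\delta\sqrt{s-t_0}.
\]
Also $\E|B_s+\beta B^0_s|+\E\cW_1(\rho_s,\mu)\le C_\beta\sqrt{s-t_0}$. Combine this with Proposition \ref{prop-control}(ii) and Theorem \ref{thm-reg}(iii) at time $s$. It follows that $\pa_xV$ is uniformly continuous on $\{t\le T-\delta,\ |x|\le R,\ \|\mu\|_2\le R\}$, with $\cW_1$ as the distance on measures. The modulus depends only on $\delta,R,\beta$ and the constants in the assumptions. So $V$ is a weak solution.

Conversely, let $V'$ be a weak solution, with $(f,\rho)$ as in Definition \ref{def-weak}. By (b), the drift in \eqref{closed} is the optimal feedback of $f$. So $(f,\rho)$ is an equilibrium, and $\pa_xV'(t_0,\cdot,\mu)=\pa_xu_{t_0}=\pa_xV(t_0,\cdot,\mu)$.
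\end{proof}

\begin{rem}\label{rem-MZ}
(i) If $F,G$ are continuous along segments, the discarded function of $(t,\mu)$ is recovered by adding $\E\int\la\Phi_t(\rho_t),\gamma\ra\lambda(dt)$ to $u_{t_0}$, whenever this expectation exists.

(ii) Definition \ref{def-weak} asks for (b) along one solution of \eqref{closed}, whereas \cite{MZ} asks for it along all of them. Our uniqueness statement is therefore the stronger one. We have not proved that \eqref{closed} has only one solution in general, but this is true if $H=\frac12|p|^2$ and $\sigma>0$. Indeed, let $X,X'$ be solutions with the same initial value and noises, with conditional laws $\rho,\rho'$, and put $w=V(t,\cdot,\rho_t)-V(t,\cdot,\rho'_t)$. For $t\le T-\delta$, $\pa_xV$ is Lipschitz in $x$, so
\[
\tfrac12\tfrac d{dt}\E|X_t-X'_t|^2\le\E\la w,\rho_t-\rho'_t\ra+C_\delta\E|X_t-X'_t|^2.
\]
The first term on the right is nonpositive by Theorem \ref{thm-reg}(i), so $X=X'$.
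\end{rem}

\section{A monotone mollifier and the good solution}

As in \cite[Section 3]{MZ}, we discretize the measure and then average over the weights. The new point is to apply the adjoint of the discretization in the variable $x$. For a related regularization on the torus, based on Fej\'er kernels, see \cite{CeD}.

\begin{proof}[Proof of Theorem \ref{thm-stab}(i)]
Choose $0\le\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{i\in\mathbb Z^d}\chi(\cdot-i)=1$. Choose $1$-Lipschitz maps $\pi_n:\R^d\to[-n-1,n+1]^d$ of class $C_b^\infty$, equal to the identity on $[-n,n]^d$. Put
\[
\phi_i(x)=\chi(n\pi_n(x)-i),\qquad m_i(x)=n^d\chi(nx-i),
\]
where $i$ ranges over the finite set $I_n$ of indices with $\phi_i\not\equiv0$. The $\phi_i$ form a partition of unity, and $m_i\in\cD$. Define
\[
A_n\mu=\sum_i\la\phi_i,\mu\ra m_i,\qquad A_n^*\varphi=\sum_i\la\varphi,m_i\ra\phi_i.
\]
We need two properties of these operators.

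First, $\|A_nm-m\|_*\to0$ for $m\in\cD$. This is clear for continuous compactly supported functions, and the $A_n$ are uniformly bounded for $\|\cdot\|_*$.

Second, $[A_n^*\varphi]_\sigma\le C[\varphi]_\sigma$ for every $\sigma\in[0,1]$. Indeed, the $m_i$ are translates of each other, so
\[
|\la\varphi,m_i-m_j\ra|\le[\varphi]_\sigma\big(|\tfrac{i-j}n|^\sigma+|\tfrac{i-j}n|\big).
\]
This proves the bound for increments with $|x-x'|\ge1/n$. It also gives $|\pa A_n^*\varphi|\le C[\varphi]_\sigma n^{1-\sigma}$, which handles $|x-x'|\le1/n$.

Let $\e=n^{-2}$, and let $\zeta_n$ be a smooth probability density with compact support in the relative interior of the simplex of probability vectors on $I_n$. For $\Phi=F,G$ set
\begin{equation}\label{moll}
m^y_\mu=(1-\e)A_n\mu+\e\sum_iy_im_i,\qquad\Phi^n(\mu)=\int A_n^*\big[\Phi(m^y_\mu)-\la\Phi(m^y_\mu),m_0\ra\big]\zeta_n(y)dy.
\end{equation}
In the coordinates $(z_i)_{i\ne0}$ of the simplex, the map $z\mapsto\big(\la\Phi(\sum_jz_jm_j),m_i-m_0\ra\big)_{i\ne0}$ is bounded, and its negative is monotone. Monotone maps in finite dimension are continuous a.e.\ \cite{AA}, so the integral in \eqref{moll} is well defined. It is a convolution with a smooth kernel in the variables $\la\phi_j,\mu\ra$. Hence $\Phi^n$ is smooth cylindrical, and its seminorms in $x$ are at most $CK$.

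Since $m^y_\mu-m^y_\nu=(1-\e)A_n(\mu-\nu)$,
\[
\la\Phi^n(\mu)-\Phi^n(\nu),\mu-\nu\ra=\frac1{1-\e}\int\la\Phi(m^y_\mu)-\Phi(m^y_\nu),m^y_\mu-m^y_\nu\ra\zeta_n(y)dy\le0.
\]
Finally, let $m,m'\in\cD$. Then $\|m^y_m-m\|_*\to0$ uniformly in $y$. Hence, uniformly in $y$,
\[
\la\Phi(m^y_m),A_n(m-m')\ra=\la\Phi(m^y_m),m^y_m-m'\ra+o(1)\le\la\Phi(m'),m-m'\ra+o(1).
\]
Integrating in $y$ gives $\limsup_n\la\Phi^n(m)-\Phi(m'),m-m'\ra\le0$. So $\Phi^n\to\Phi$.
\end{proof}

\begin{rem}
If $\Phi$ is Lipschitz in $(x,\mu)$ for $\cW_1$, omit the subtracted constant in \eqref{moll}. The result is still smooth and monotone, and it converges pointwise to $\Phi$. By duality, $A_n$ is $C$-Lipschitz for $\cW_1$. So the Lipschitz constant is also preserved up to a dimensional factor, as for the mollifier of \cite{MZ}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-stab}(ii)]
The functions $\pa_xV^n$ are equicontinuous on the stated set, which is compact for $\cW_1$. So it suffices to prove pointwise convergence. Let $(f^n,\rho^n)$ and $(f,\rho)$ be the equilibria from $(t_0,\mu)$, all in one class $\cK$. By \eqref{LLid}, the corresponding quantity $\cB$ equals $\cB_n=\lla f^n-f,\rho^n-\rho\rra$.

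Fix $t>t_0$ and $\omega$ at which all the inclusions \eqref{incl} hold. The densities $\rho^n_t(\omega)$ come from drifts bounded by $M$, so their second moments are bounded. Up to translation by $\beta\omega_t$, they have the Duhamel form
\[
P_{t-t_0}\mu-\int_{t_0}^t{\rm div}\,P_{t-s}(j_s)\,ds,\qquad\|j_s\|_{L^1}\le M.
\]
Thus a translation by $z$ changes them by at most $C_t|z|^{1/2}$ in $L^1$. By the Kolmogorov--Riesz theorem, they are relatively compact in $\cD$ for $\|\cdot\|_*$.

From any subsequence, extract one along which $\rho^n_t\to m$ strongly. Put $\bar m=(m+\rho_t)/2$, and extract further so that $f^n_t\to\varphi$ and $\Phi^n_t(\bar m)^\circ\to\psi$ weakly$^*$. Passing to the limit in $\la f^n_t-\Phi^n_t(\bar m),\rho^n_t-\bar m\ra\le0$ gives $\la\varphi-\psi,m-\rho_t\ra\le0$. Since $\psi\in\bar\Phi_t(\bar m)$, Lemma \ref{lem-minty}(i) gives $\la\psi-f_t,m-\rho_t\ra\le0$. Adding, we conclude that
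\[
\limsup_n\la f^n_t-f_t,\rho^n_t-\rho_t\ra\le0.
\]
These pairings are bounded by $C(1+\|\mu\|_2+\beta|\omega_t|)$, so Fatou's lemma gives $\cB_n\to0$. Estimate \eqref{pointwise} uses only \eqref{key} and \eqref{EB}, and so applies to $f^n$ and $f$. Let $n\to\infty$ in it, and then $h\to0$.
\end{proof}

\section{Appendix: two examples}

In both examples $d=1$, $H=\frac12p^2$ and $G=0$.

\begin{eg}[Filling in the jumps is necessary]\label{eg1}
Let $\beta=0$, let $\bar\mu$ denote the mean of $\mu$, and set $F(x,\mu)=-x\,{\rm sgn}(\bar\mu)$ with ${\rm sgn}(0)=1$. Assumption \ref{A-F} holds with $\sigma=1$, and $0\in\bar F(m)$ when $m$ has mean zero. Suppose $\tau:=\sqrt{2|\bar\mu|}<T-t_0$. Take $f_t=F(\mu)$ for $t<t_0+\tau$, and $f_t=0$ afterwards. Then
\[
p_t=-{\rm sgn}(\bar\mu)(t_0+\tau-t)_+,\qquad\bar\rho_t=\tfrac12{\rm sgn}(\bar\mu)(t_0+\tau-t)_+^2.
\]
So this is the equilibrium, and
\[
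\pa_xV(t_0,x,\mu)=-{\rm sgn}(\bar\mu)\sqrt{2|\bar\mu|}.
\]
The jump of $F$ has become a square root. Moreover, no equilibrium satisfies $f_t=F(\rho_t)$. By uniqueness it would have $\bar\rho_t=0$ near $T$. There we would have $f_t=-x$ and $p_t=-(T-t)$, which contradicts $\frac d{dt}\bar\rho_t=p_t$.
\end{eg}

\begin{eg}[The exponent in Theorem \ref{thm-reg}(ii) is optimal]\label{eg2}
Let $\sigma\in[0,1]$ and $\beta\ge0$. For large $k$, put $\e=k^{-2-\sigma}$ and $c(\mu)=\int e^{ikx}\mu(dx)$. Let $\Pi$ be the projection of $\mathbb C$ onto the closed unit disc, and set
\[
F_k(x,\mu)=-k^{-\sigma}\,{\rm Re}\big[e^{-ikx}\,\Pi\big(c(\mu)/\e\big)\big].
\]
Then $[F_k(\mu)]_\sigma\le2$ for all $k$. The coupling is continuous, and it satisfies \eqref{mon} because $\Pi$ is monotone. Let
\[
\nu=\tfrac12(\delta_0+\delta_{\pi/k}),\qquad\mu=\tfrac12(\delta_{A\e/k}+\delta_{\pi/k}).
\]
We claim that, for a suitable constant $A$ and all large $k$,
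\begin{equation}\label{lower}
|\pa_xV(0,x,\mu)-\pa_xV(0,x,\nu)|\ge k^{-1-\sigma}\qquad\text{for }\nu\text{-a.e. }x.
\end{equation}
Since $\cW_{r'}(\mu,\nu)\le Ak^{-3-\sigma}$, this excludes every exponent larger than $\frac{1+\sigma}{3+\sigma}$.

We have $c(\nu)=0$, and this persists under the uncontrolled flow. So $f=0$ is the equilibrium from $\nu$, and $\pa_xV(0,\cdot,\nu)=0$.

For the equilibrium from $\mu$, use the variables $s=k^2t$ and $y=k(x-\beta B^0_t)$. Set $v_s(y)=u_t(x)$, $c_s=e^{-ik\beta B^0_t}c(\rho_t)$ and $\theta_s=\Pi(c_s/\e)$. Then $\pa v$ is $2\pi$-periodic, and with $S=k^2T$,
\begin{equation}\label{scaled}
\pa v_s=\E_s\int_s^S\pa P_{\tau-s}\Big[-\e\,{\rm Re}(e^{-iy}\theta_\tau)+\tfrac12|\pa v_\tau|^2\Big]d\tau.
\end{equation}
On $2\pi$-periodic functions, $\|\pa P_\tau\varphi\|_\infty\le C(1+\tau^{-1/2})e^{-\tau/2}\|\varphi\|_\infty$. Hence $N(s)=\sup_{\tau\ge s}\|\pa v_\tau\|_\infty$ satisfies $N\le C_0(\e+N^2)$, with $C_0$ universal. As in Proposition \ref{prop-control}, $N$ is continuous, and it vanishes at $S$. So $N\le2C_0\e$ for large $k$.

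The rescaled state has drift $\pa v$, so $|\dot c_s+c_s/2|\le2C_0\e$. Since $c_0=(e^{iA\e}-1)/2$,
\[
\Big|\frac{c_s}\e-\frac{iA}2e^{-s/2}\Big|\le4C_0+A^2\e.
\]
Thus $\theta_s$ is as close to $i$ as we wish on any fixed interval $[0,s_1]$, if $A$ is large and then $k$ is large. We can therefore fix $A$ so that $\Theta=\E\int_0^Se^{-s/2}\theta_sds$ satisfies $|\Theta-2i|\le\frac12$ for all large $k$. By \eqref{scaled},
\[
\pa v_0(y)=-\e\,{\rm Im}(e^{-iy}\Theta)+O(\e^2).
\]
So $|\pa v_0|\ge\e$ at $y=0$ and $y=\pi$. Since $\pa_xu_0=k\,\pa v_0$, this proves \eqref{lower}.
\end{eg}

\end{document}
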